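\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs,tabularx,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist{topsep=4pt,itemsep=2pt,parsep=0pt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathcal P}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Finding the Farthest with a Trimmed Mean:\\
A Short Proof of the Dynamic Diameter Bound Below $\sqrt2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hajiaghayi and Monemizadeh recently showed that, for every fixed
$1<c<\sqrt2$, a factor-$c$ diameter pair of at most $n$ points in $\R^d$
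can be maintained under insertions and deletions with worst-case update time
$n^{2/c^2-1}$ and space $n^{2/c^2}$, up to factors polynomial in $d$ and in
logarithmic parameters. Their structure withstands an adversary who sees all
earlier random choices. We give a short, self-contained proof of this theorem
with the same guarantees.

A coordinatewise trimmed mean replaces their lifted centerpoint. One fixed
dyadic schedule replaces their two nested rebuilding schemes, and a
farthest-neighbor path replaces their distance scales and matchings. The
proof also yields a fully dynamic farthest-neighbor structure with the same
bounds, and a worst-case black-box reduction from dynamic diameter to dynamic
farthest-neighbor search.
\end{abstract}

\section{Introduction}

The diameter is a basic measure of how spread out a collection of vectors is,
and two points that nearly attain it are a witness that an application can
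inspect. When the collection changes one point at a time, one would like to
keep such a witness without rescanning the data.

Write $\diam(P)$ for the largest distance within a finite set
$P\subset\R^d$. Two distinct members of $P$ at distance at least $\diam(P)/c$
form a \emph{factor-$c$ diameter pair}. A \emph{factor-$c$ farthest neighbor}
of $q\in\R^d$ is a member of $P$ whose distance from $q$ is at least
$\max_{x\in P}\|x-q\|/c$. The dimension is part of the input.

\paragraph{The difficulty of deletions and adaptivity.}
One outlier can be the farthest neighbor of every other point, so a single
deletion can invalidate all stored answers. An adversary who has seen the
random choices can also delete exactly the sampled points, or insert points
designed to defeat the chosen projections. A worst-case bound requires
repairs for both to be prepared in advance.

\paragraph{Previous dynamic bounds.}
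Indyk~\cite{indyk} obtained factor $c$ with update time
$\widetilde O(dn^{1/c^2})$ against an oblivious adversary. For factor
$\sqrt2+\eps$, enclosing-ball methods give much faster
updates~\cite{agarwal,chanpathak}. Banihashem et al.~\cite{dynamic} used
centerpoints to reach factor $2$ against an adversary who sees past
randomness. In that stronger model, Hajiaghayi and Monemizadeh~\cite{hm}
lowered Indyk's exponent to $2/c^2-1$ for all $1<c<\sqrt2$. Theirs is the
only proof of this bound that we know. It keeps a chain of centerpoints in a
lifted space, a family of matchings at each center, and dynamic indices
inside each matching, and it rebuilds the centers and the indices on
different clocks. This suggests a question.
\begin{center}
\fbox{\begin{minipage}{.88\linewidth}
Can the same worst-case, adaptive guarantee be obtained without
centerpoints, matchings, or data-dependent rebuilding deadlines?
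\end{minipage}}
\end{center}
We show that it can.

\subsection{Main results}

Throughout, $n\ge2$ bounds the number of points present at any time, $t$
bounds the number of operations, and $0<\delta<1/2$. The machine and the
adversary are those of~\cite{hm} and are recalled in
Section~\ref{sec:model}. We reprove the main theorem of that paper.

\begin{theorem}[{Dynamic diameter; \cite[Theorem~1.1]{hm}}]\label{thm:main}
Fix $1<c<\sqrt2$. A factor-$c$ diameter pair can be maintained under
insertions and deletions in worst-case time
$n^{2/c^2-1}\poly_c(d,\log(2nt/\delta))$ per update and space
$n^{2/c^2}\poly_c(d,\log(2nt/\delta))$. Against an adaptive adversary who
sees all earlier random choices, the probability that any answer during the
first $t$ updates is wrong is at most $\delta$.
\end{theorem}

The proof splits into two statements. The first allows updates, whereas the
farthest-neighbor structures of~\cite{hm} are for a fixed set.

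\begin{theorem}[Dynamic farthest neighbors]\label{thm:fn}
Fix $1<c<\sqrt2$. There is a structure that supports insertions, deletions,
and factor-$c$ farthest-neighbor queries within the time and space bounds of
Theorem~\ref{thm:main}. A query on a nonempty set always returns a current
point. Against the same adversary, all answers during the first $t$
operations are correct with probability at least $1-\delta$.
\end{theorem}

The second is deterministic and uses no geometry.

\begin{theorem}[From neighbors to a pair]\label{thm:reduction}
Suppose a structure of capacity $n$ supports insertions, deletions, and
queries in worst-case time $U\ge d+\log n$, and always answers a query on a
nonempty set with a current point. With $O(\log n)$ instances of it and
$O(nd\log n)$ further space, one can maintain a pair of points in worst-case
time $O(U\log n)$ per update. During $t$ updates each instance receives
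$O(t)$ operations. As long as all their answers are factor-$c$ farthest
neighbors, the maintained pair is a factor-$c$ diameter pair.
\end{theorem}

Table~\ref{tab:compare} compares the two proofs of Theorem~\ref{thm:main}.
Ours uses only balanced search trees, Stirling's formula, and the
inequalities of Markov and Hoeffding. We do not optimize the polynomial
factors. Nor do we address the further results of~\cite{hm}: the exact
$\sqrt2$ endpoint, the time--space tradeoffs, the zero-error variants, and
the lower bounds.

\begin{table}[ht]
\centering\small
\begin{tabularx}{\linewidth}{@{}lXl@{}}
\toprule
Task & In~\cite{hm} & Here\\
\midrule
Choosing a center & centerpoint algorithm of~\cite{hpj} on lifted points
 & trimmed mean\\
Passing to angles & shell pairs, distance scales, and a padding coordinate
 & one identity per shell\\
Keeping a pair & a matching and two dynamic indices per configuration
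 & one path per rebuild\\
Worst-case time & insertion intervals inside late-opened replacement chains
 & one dyadic schedule\\
Random directions & inverse-CDF Gaussian sampler and a coupling
 & sums of random signs\\
\bottomrule
\end{tabularx}
\caption{The components of the two proofs.}
\label{tab:compare}
\end{table}

\subsection{Related work}

\paragraph{Robust centers and radial shells.}
From~\cite{hm} we take the idea of a center whose variance gives many
distance witnesses for every query, the repeated removal of cores, and the
use of fresh samples to find a witness. Lemma~\ref{lem:trim} is an
approximate form of their centerpoint certificate with a different proof.
Trimmed means are classical in robust statistics, and the recent
paper~\cite{meb} also combines trimming with averaging, in order to maintain
enclosing balls under deletions. Reducing farthest neighbors to angular
search by a ball, shells, and reflection is due to Goel, Indyk, and
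Varadarajan~\cite{giv}. For a different approach to static Hamming
instances, see~\cite{ajz}.

\paragraph{Filters.}
Our angular index is the standard product of spherical cap
filters~\cite{bdgl,christiani,alrw}. As in~\cite{hm}, the product has
constant depth and the work is capped. As in~\cite{afn,hm}, independent
copies and a net of queries give robustness. Little in that index is new; we
prove what we need in full.

\paragraph{Dynamization.}
The path in Section~\ref{sec:pair} is Eppstein's \emph{conga
line}~\cite{eppstein95,eppstein00}. His reduction spends $O(\log^2n)$
amortized neighbor operations per deletion. We obtain a worst-case bound by
handing the tails of the longest links to the next level before anything is
deleted. The schedule descends from the logarithmic method with background
rebuilding~\cite{bs,ovl}. Passing unhandled points to smaller structures
follows Chan~\cite{chan} and Chan and Pathak~\cite{chanpathak}, and
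multilevel batching has been used for worst-case bounds in dynamic
graphs~\cite{nsw}.

\section{Our approach and techniques}

\paragraph{A center from trimming.}
If a set has mean $o$ and variance $V$, its average squared distance from $q$
is $V+\|q-o\|^2$. This average may be carried by a few outliers, which the
adversary can delete. Discarding the extreme values of each coordinate limits
the influence of any remaining point to a factor $d$, which we can afford. A
random sample of survivors then contains a point at distance about
$\sqrt{V+\|q-o\|^2}$ or more. Among points within about $\sqrt V$ of $o$,
this settles all those whose direction from $o$ makes an acute angle with
that of $q$.

\paragraph{Searching the remaining directions.}
What is left is to separate distance $\beta\ge\sqrt2$ from distance $c\beta$
on the unit sphere. We use a random filter that contains a given point with
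probability at most $1/n$. It contains both the reflected query and a given
near point with probability at most $1/n^2$, and both the reflected query and
a given far point with probability about $n^{-2/c^2}$ or more. So $n^{2/c^2}$
filters suffice, and each operation touches about $n^{2/c^2-1}$ entries.

\paragraph{One schedule, used twice.}
Both Theorem~\ref{thm:fn} and Theorem~\ref{thm:reduction} rest on a static
routine of the same shape. Given about $w$ points, it takes responsibility
for most of them during the next $3w$ updates and returns the rest as a
\emph{residual}. We run such a routine for each dyadic block of time,
starting two block lengths early. With this offset, the residual of a block
is ready when its two halves need it. All deadlines are fixed in advance.

\section{Model and notation}\label{sec:model}

\paragraph{Updates and the adversary.}
The point set starts empty. Every insertion creates a new identity, named by
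its insertion time, and a deletion names a current identity. (A dictionary
can translate these names to reusable handles.) Sets of points are sets of
identities, so coordinates may coincide. Before choosing an operation, the
adversary sees the entire past, including all random bits drawn so far. The
pair and its squared length are stored after each update and can be read in
constant time. With fewer than two points, the answer is \textsc{None}.

\paragraph{Arithmetic.}
Field operations, comparisons, word operations, and fair random bits have
unit cost. Square roots are not available. We store a unit vector as an
unnormalized multiple, and compare against a norm by checking signs and
squaring. The constant $c$ is rational or can be approximated in polynomial
time. All our time and space bounds hold on every outcome, and initialization
fits within the time of one update. We assume $d\ge1$, adding a zero
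coordinate if necessary.

\paragraph{Parameters.}
Let $\PP$ stand for a polynomial in $d$ and $\log(2nt/\delta)$, depending on
$c$, which may change from line to line. Fix an integer $\ell\ge2/(2-c^2)$
and put
\[
 \rho=\frac2{c^2}-1,\qquad
 \eps=\frac1{\lceil\log_2n\rceil},\qquad
 a=\frac c{(1+\eps)^5},\qquad
 b=\frac c{(1+\eps)^2},\qquad
 \gamma=\frac\delta{3nt}.
\]
After raising $n$ to a constant depending on $c$, we may assume $a>1$ and
$\ln n\ge\ell$. The numbers $a$ and $b$ appear only in the analysis. Since
$n^\eps\le2$, we have
\begin{equation}\label{eq:exponents}
 n^{2/a^2}=O(n^{2/c^2}),\qquad\text{and also}\qquad
 \frac2{c^2\ell}\le\rho .
\end{equation}

\section{Variance certificates from a trimmed mean}

This section is deterministic. We first choose a center and then reduce the
search around it to the unit sphere.

\subsection{The center and its core}

\begin{lemma}[Trimmed mean]\label{lem:trim}
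From a set $S$ of $m\ge1$ points one can compute, in time $O(dm\log(2m))$, a
center $o$, a number $r^2\ge0$, and a \emph{core} $C\subseteq S$ of at least
$\eps m/4$ points within distance $r$ of $o$, with the following property.
For all $q\in\R^d$ and $L\ge0$, if at most $\eps m/(4d)$ points of $S$ are
farther than $L$ from $q$, then
\begin{equation}\label{eq:cert}
 r^2+\|q-o\|^2\le(1+\eps)^2L^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $k=\lfloor m/(4d)\rfloor$. For each coordinate, sort $S$ and mark the
first $k$ and the last $k$ points. The set $Y$ of unmarked points has size at
least $m/2$. Let $o$ be its mean and let $V$ be the average of $\|y-o\|^2$
over $Y$. Put $r^2=(1+\eps)V$ and $C=\{y\in Y:\|y-o\|\le r\}$. By Markov's
inequality, $|C|\ge\frac\eps{1+\eps}|Y|\ge\eps m/4$.

Now take $q$ and $L$ as in the statement, a point $y\in Y$, and a coordinate
$j$. The point $y$ and the $k$ points marked at one end of the $j$th order
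all satisfy $|p_j-q_j|\ge|y_j-q_j|$. At most $k$ points are farther than $L$
from $q$, so one of these $k+1$ points is not, and $|y_j-q_j|\le L$. Hence
$\|y-q\|^2\le dL^2$ for every $y\in Y$. All but an $\eps/(2d)$ fraction of
$Y$ satisfies the better bound $L^2$. Therefore
\[
 V+\|q-o\|^2=\frac1{|Y|}\sum_{y\in Y}\|y-q\|^2
 \le L^2+\frac\eps{2d}\,dL^2\le(1+\eps)L^2 .
\]
Multiplying by $1+\eps$ gives~\eqref{eq:cert}.
\end{proof}

\subsection{From a shell to the sphere}

For $p\ne o$, call $u_p=(p-o)/\|p-o\|$ the \emph{direction} of $p$. Divide
$C\setminus\{o\}$ into at most $1/\eps$ \emph{shells} according to the value
of $\lceil\|p-o\|/(\eps r)\rceil$. Two radii in the same shell differ by at
most $\eps r$.

Given a family of unit vectors and a unit vector $v$, call a list $A$ of
members of the family \emph{good for $v$} if every member $u$ of the family
satisfies
\begin{equation}\label{eq:good}
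 \|u-v\|\le b\,\beta_A,\qquad\text{where}\quad
 \beta_A=\max\bigl(\{\sqrt2\}\cup\{\|u'-v\|:u'\in A\}\bigr).
\end{equation}

\begin{lemma}[Good lists suffice]\label{lem:shell}
Assume~\eqref{eq:cert} and $q\ne o$. Let $W$ be a subset of one shell, and
let $A\subseteq W$ consist of points within distance $L$ of $q$. If the
directions of $A$ are a good list for $u_q$ among the directions of $W$, then
every $x\in W$ has $\|x-q\|\le cL$.
\end{lemma}

\begin{proof}
Move $o$ to the origin, and put $s=\|x\|$ and $Q=\|q\|$. For every unit
vector $u$,
\begin{equation}\label{eq:identity}
 \|su-q\|^2=(s-Q)^2+sQ\,\|u-u_q\|^2 .
\end{equation}
We claim that $(s-Q)^2+sQ\beta_A^2\le(1+\eps)^4L^2$. If $\beta_A=\sqrt2$, the
left side is $s^2+Q^2$, and~\eqref{eq:cert} applies. Otherwise it equals
$\|su_p-q\|^2$ for some $p\in A$, and
$\|su_p-q\|\le\|p-q\|+\eps r\le(1+\eps)^2L$ because $r\le(1+\eps)L$. This
proves the claim. Since $b\ge1$, equations \eqref{eq:good}
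and~\eqref{eq:identity} give
\[
 \|x-q\|^2\le(s-Q)^2+sQ\,b^2\beta_A^2\le b^2(1+\eps)^4L^2=c^2L^2.\qedhere
\]
\end{proof}

\section{Angular search under deletions}

We now produce good lists, and combine them with the trimmed mean to answer
farthest-neighbor queries under a bounded number of deletions.

\subsection{Cap probabilities}

Compute a rational $\lambda\ge1$ with $\ln n\le\ell\lambda^2\le\ln n+1$, and
put $H=10(d+\lceil\lambda\rceil)$ and $N=dH^2$. Let $g\in\R^d$ have
independent coordinates, each equal to $1/N$ times a sum of $N^2$ fair random
signs. Drawing $g$ takes time $\PP$. For a given threshold $\beta\ge\sqrt2$,
say that $g$ \emph{accepts} a unit vector $u$ if $\ip gu\ge\beta\lambda$.

\begin{lemma}[Cap probabilities]\label{lem:caps}
There is $\psi=\Theta_c(n^{-2/(c^2\ell)}/\log n)$ such that, for all
$\beta\ge\sqrt2$ and all unit vectors $u,v$:
\begin{enumerate}[label=(\roman*)]
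\item $g$ accepts $u$ with probability at most $n^{-1/\ell}$;
\item if $\|u-v\|\le\beta$, then $g$ accepts both $u$ and $-v$ with
probability at most $n^{-2/\ell}$;
\item if $\|u-v\|\ge a\beta$, then $g$ accepts both $u$ and $-v$ with
probability at least $\psi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Hoeffding's inequality gives
$\Pr[\ip gy\ge\theta]\le e^{-\theta^2/(2\|y\|^2)}$ for $\theta>0$ and
$y\ne0$. The probability in (i) is thus at most $e^{-\lambda^2}$. The event
in (ii) forces $\ip g{u-v}\ge2\beta\lambda$, so its probability is at most
$e^{-2\lambda^2}$.

For (iii), first consider a standard Gaussian vector $z$. The vectors $u-v$
and $u+v$ are orthogonal, so the standard normal variable
$\xi=\ip z{u-v}/\|u-v\|$ is independent of $\ip z{u+v}$, which has variance
at most $4$. Hence the event
\[
 E:\qquad \frac{2\lambda}a+\frac3\lambda\le\xi\le
 \frac{2\lambda}a+\frac4\lambda,\qquad |\ip z{u+v}|\le\frac1\lambda
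\]
has probability $\Omega(\lambda^{-2}e^{-2\lambda^2/a^2})$, which is
$\Omega_c(n^{-2/(c^2\ell)}/\log n)$ by~\eqref{eq:exponents}. On $E$ we have
$\ip z{u-v}\ge2\beta\lambda+3/\lambda$. Adding and subtracting $\ip z{u+v}$
shows that both $\ip zu$ and $\ip z{-v}$ are at least
$\beta\lambda+1/\lambda$. Given $E$, we have $\xi^2\le36\lambda^2$, and the
second moments in orthogonal directions do not increase. So
$\mathbb E[\|z\|^2\mid E]\le36\lambda^2+d$, and by Markov's inequality
$\|z\|\le H-1$ with conditional probability at least $1/2$.

It remains to pass from $z$ to $g$. Round $z$ to the nearest point $z'$ of
the lattice $(2/N)\mathbb Z^d$, so that $\|z-z'\|\le\sqrt d/N\le1/\lambda$.
With probability at least $\Pr[E]/2$, the vector $z'$ has norm at most $H$
and accepts both $u$ and $-v$. Let $\phi$ be the standard normal density, and
let $x\in(2/N)\mathbb Z$ with $|x|\le H$. Stirling's formula and
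$\phi(x+y)\le\phi(x)e^{|xy|}$ give, respectively,
\[
 \Pr[g_j=x]=\frac2N\,\phi(x)\,e^{O((1+x^4)/N^2)},\qquad
 \Pr[z'_j=x]\le\frac2N\,\phi(x)\,e^{|x|/N}.
\]
Both exponents are $O(1/d)$. Multiplying over the coordinates, each lattice
point of norm at most $H$ is at least a constant times as likely under $g$ as
under $z'$. This proves (iii).
\end{proof}

\subsection{An index that is correct for every query}

\begin{lemma}[Angular index]\label{lem:index}
An index on $m$ unit vectors, $1\le m\le n$, can be built in time and space
$mn^\rho\PP$. It deletes a vector, or answers a query $v$ with a list of
surviving vectors, in time $n^\rho\PP$. With probability at least $1-\gamma$
over the construction, the list is good for $v$ among the survivors, for
every unit vector $v$ and after every sequence of deletions.
\end{lemma}

\begin{proof}
\emph{Rounding the query.} Scale the query to have $\ell_\infty$-norm $1$ and
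round each coordinate to the nearest multiple of $\eps/d$. This moves a
vector of length at least $1$ by at most $\eps/2$. The direction $v'$ of the
result therefore satisfies $\|v-v'\|\le\eps$, and it takes at most
$(2d/\eps+1)^d$ values.

\emph{One table.} Choose an integer $M$ with $8\ell/\psi\le M=O_c(1/\psi)$,
and let $B=\lceil8M^\ell/n\rceil$. By~\eqref{eq:exponents}, both are at most
$n^\rho\PP$. A \emph{table} with threshold $\beta$ draws independent copies
$g_{ij}$ of $g$ for $i\le\ell$ and $j\le M$. The \emph{labels} of a unit
vector $u$ are the elements of
\[
 F(u)=\prod_{i=1}^\ell\,\{j: g_{ij}\text{ accepts }u\}.
\]
After $\ell M$ tests we know $|F(u)|$ and can enumerate $F(u)$. For each
input vector $u$ with $|F(u)|\le B$, store the pairs $(f,u)$, $f\in F(u)$, in
a balanced tree ordered by label and then by identity. A deletion recomputes
$F(u)$ and removes these pairs. If $|F(-v')|\le B$, a query reads the stored
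pairs whose labels lie in $F(-v')$, stopping after $B+1$ pairs, and lists
their vectors. Otherwise it lists nothing. Each of these operations takes
time $n^\rho\PP$.

\emph{Success of one table.} Fix $v'$ and an input vector $u^*$ with
$\|u^*-v'\|\ge a\beta$. Call an input vector $u$ \emph{near} if
$\|u-v'\|\le\beta$; thus $u^*$ is not near. By Lemma~\ref{lem:caps}(iii), the
sets $F(u^*)$ and $F(-v')$ are disjoint with probability at most
$\ell(1-\psi)^M\le1/8$. By parts (i) and (ii), each of the three numbers
\[
 |F(u^*)|,\qquad |F(-v')|,\qquad \sum_{u\text{ near}}|F(u)\cap F(-v')|
\]
has expectation at most $M^\ell/n\le B/8$. So, with probability at least
$1/2$, the two sets meet and all three numbers are at most $B$. This event
does not involve the deletions. When it holds and $u^*$ survives, the query
lists a vector that is not near: either it reads $B+1$ pairs, of which at
most $B$ are near, or it reads every matching pair, including one for $u^*$.

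\emph{The index.} Let $\beta$ range over the multiples of $\eps$ in
$[\sqrt2,4]$. There are at most $\Gamma=(4/\eps)(2d/\eps+1)^dn$ triples
$(\beta,v',u^*)$. For each $\beta$ build
$\lceil\log_2(\Gamma/\gamma)\rceil\le\PP$ independent tables, and answer a
query with the union $A$ of all their lists. With probability at least
$1-\gamma$, every triple with $\|u^*-v'\|\ge a\beta$ has a successful table.
Assume so. Since $\sqrt2\le\beta_A\le2$, some threshold $\beta$ lies in
$[\beta_A+\eps,\beta_A+2\eps]$. Every listed vector is near for this $\beta$.
Hence every survivor $u$ has $\|u-v'\|<a\beta$, and
\[
 \|u-v\|\le a(\beta_A+2\eps)+\eps\le a(1+\eps)^3\beta_A=b\,\beta_A.\qedhere
\]
\end{proof}

\subsection{Farthest neighbors outside a residual}

\begin{proposition}[Deletion-tolerant search]\label{prop:tolerant}
Let $K=16d/\eps$, let $w\ge1$ be an integer, and let $X$ be a set of at most
$\min\{n,3Kw\}$ points. In time $wn^\rho\PP$ and space $n^{1+\rho}\PP$ one
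can compute a \emph{residual} $R\subseteq X$ with $|R|\le Kw$, and a
structure that handles a deletion or a query in time $n^\rho\PP$. A query $q$
returns a list of surviving points; let $L$ be their largest distance from
$q$, or $0$ if there are none. If at most $3w$ points have been deleted, then
\[
 \|x-q\|\le cL\qquad\text{for every surviving }x\in X\setminus R,
\]
unless the construction or the query \emph{fails}. The construction fails
with probability at most $n\gamma$. A query fails with probability at most
$\gamma$, conditionally on everything before it.
\end{proposition}

\begin{proof}
\emph{Construction.} Start with $S=X$. While $|S|>Kw$, apply
Lemma~\ref{lem:trim} to $S$ and remove the core from $S$. Let $R$ be what
remains. Each round removes at least $\eps Kw/4$ points, so there are at most
$12/\eps$ rounds. For every nonempty shell of every core, build the index of
Lemma~\ref{lem:index} on its directions. The construction fails if one of
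these indices does, and there are at most $\min\{n,12/\eps^2\}$ of them. Also
store $X$ in an array, padded to a power-of-two length of at most $6Kw$. A
deletion marks the point in the array and removes it from its index, if it
has one.

\emph{Query.} Draw $6K\lceil\log_2(1/\gamma)\rceil$ fresh uniform positions
of the array and list the survivors found there. Then, for each core whose
center differs from $q$, query all its indices with $u_q$ and add the points
they list.

\emph{Correctness.} If $R=X$ there is nothing to prove. Otherwise $|X|>Kw$,
so at least $w$ points survive. Say that the query fails if the sample misses
the $w$ survivors farthest from $q$. Each draw hits one of them with
probability at least $1/(6K)$, so failure has probability at most $\gamma$.
Without failure, at most $4w$ points of $X$ are farther than $L$ from $q$,
counting the deleted ones. In every round $\eps|S|/(4d)>4w$,
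so~\eqref{eq:cert} holds for every core. Let $x$ be a surviving point of a
core with center $o$. If $x=o$ or $q=o$, then~\eqref{eq:cert} gives
$\|x-q\|\le(1+\eps)L\le cL$. Otherwise apply Lemma~\ref{lem:shell} to the
survivors in the shell of $x$.
\end{proof}

\section{From deletion-tolerant search to fully dynamic diameter}

We describe the schedule once and apply it twice, first to single points and
then to pairs.

\subsection{The dyadic schedule}

Let $P_T$ be the point set after $T$ updates, with $P_T=\varnothing$ for
$T\le0$, and let $h=\lceil\log_2n\rceil$. For $0\le i\le h$ and $k\ge0$, the
times $I=\{kw,\dots,(k+1)w-1\}$ form a \emph{block} of \emph{level} $i$ and
length $w=2^i$. Its \emph{snapshot time} is $s_I=(k-2)w$. If $i<h$, its
\emph{parent} is the block of level $i+1$ containing it.

Each block $I$ has a \emph{job}, which receives an input
$X_I\subseteq P_{s_I}$ and produces a residual $R_I\subseteq P_{s_I}$ and a
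structure $\mathcal D_I$. Call the points of $P_{s_I}\setminus R_I$
\emph{settled} at $I$. The input consists of whatever the parent has not
settled:
\[
 X_I=\begin{cases}
 P_{s_I}&\text{if $I$ has level $h$,}\\
 P_{s_I}\setminus(P_{s_J}\setminus R_J)&\text{if $I$ has parent $J$.}
 \end{cases}
\]
In the same way, let $X_T^*$ be the set of points of $P_T$ that are not
settled at the block $\{T\}$. A job with $s_I\le0$ has empty input and output
and is not run.

\begin{lemma}[Dyadic schedule]\label{lem:schedule}
Let $K\ge3$. Suppose that the job of a block of length $w$, given at most
$3Kw$ points, takes time $O(wU)$ and returns $|R_I|\le Kw$. Suppose also that
$\mathcal D_I$ processes a deletion in time $O(U)$, ignoring points it does
not contain.
\begin{enumerate}[label=(\roman*)]
\item Always $|X_I|\le3Kw$ and $|X_T^*|\le K+2$.
\item With worst-case time $O((U+K(d+\log n))\log n)$ per update, we can have
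available at each time $T$ the set $X_T^*$ and the structures $\mathcal D_I$
of the $h+1$ blocks containing $T$. Each has processed exactly the deletions
made after $s_I$, of which there are fewer than $3w$. The jobs of one level
run one after another. The space is that of three blocks per level, plus
$O(nd\log n)$.
\item Every nonempty $Z\subseteq P_T$ either meets $X_T^*$, or satisfies
$Z\subseteq P_{s_I}\setminus R_I$ and $Z\cap X_I\ne\varnothing$ for some
block $I\ni T$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) At level $h$ we have $|X_I|\le n\le w$. If $I$ has parent $J$, then
$s_I-s_J$ is $2w$ or $3w$. A point of $X_I$ either lies in $R_J$ or was
inserted during $(s_J,s_I]$, so $|X_I|\le2Kw+3w\le3Kw$. Likewise, a point of
$X_T^*$ lies in $R_{\{T\}}$ or came from one of the last two updates.

(ii) A block passes through three phases of length $w$.
\begin{itemize}
\item \emph{Build.} During updates $s_I+1,\dots,s_I+w$, form $X_I$ and run
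the job, spreading the work evenly. The set $R_J$ is ready, because the job
of $J$ ended with update $s_J+2w\le s_I$.
\item \emph{Catch up.} During each of the next $w$ updates, replay two of the
updates made after $s_I$, in order, and pass the deletions to $\mathcal D_I$.
At time $s_I+2w$, the first time in $I$, the structure is current.
\item \emph{Serve.} Pass each further deletion to $\mathcal D_I$ as it
occurs, and discard the block when $I$ ends.
\end{itemize}
For the bookkeeping, keep a log of the last $4\cdot2^h$ updates, a dictionary
of $P_T$, and one lagging dictionary per level. The build phase advances the
latter from $P_{s_I-w}$ to $P_{s_I}$. The set $X_I$ is then read off from
that dictionary, $R_J$, and the log in time $O(Kw(d+\log n))$, and $X_T^*$ is
obtained similarly. Each level reuses three fixed memory regions in rotation,
so discarding a block takes constant time.

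(iii) If $Z$ misses $X_T^*$, then all of $Z$ is settled at $\{T\}$. Let $I$
be the highest block containing $T$ at which all of $Z$ is settled. Either
$I$ has level $h$, or some point of $Z$ is not settled at its parent. In both
cases $Z$ meets $X_I$.
\end{proof}

\subsection{Fully dynamic farthest neighbors}

\begin{proof}[Proof of Theorem~\ref{thm:fn}]
Run the schedule with Proposition~\ref{prop:tolerant} as the job, so that
$K=16d/\eps$ and $U=n^\rho\PP$. To answer a query $q$ at time $T$, query the
$h+1$ serving structures. Return the point farthest from $q$ among their
lists, the set $X_T^*$, and one arbitrary current point. The time and space
bounds follow from Lemma~\ref{lem:schedule}(ii).

Let $x$ be a true farthest neighbor of $q$, and apply
Lemma~\ref{lem:schedule}(iii) to $Z=\{x\}$. Either $x\in X_T^*$, or $x$ is a
surviving point of $X_I\setminus R_I$ for a serving block $I$. If no
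construction or query has failed, the answer is therefore at distance at
least $\|x-q\|/c$.

Give each job its own string of random bits. The input of the job is
determined before any of these bits is read, and its failure depends only on
that input and that string. So it fails with probability at most $n\gamma$,
however the adversary later uses the exposed bits. During $t$ operations at
most $\sum_it/2^i\le2t$ jobs start, and the serving structures receive at
most $(h+1)t\le nt$ queries. The total failure probability is at most
$3nt\gamma=\delta$.
\end{proof}

\subsection{Maintaining a pair}\label{sec:pair}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Run the schedule with $K=6$. Each level owns two instances $\mathcal F$ and
$\mathcal A$ of the given structure. Between jobs, $\mathcal F$ holds the
latest snapshot of the level and $\mathcal A$ is empty. One more instance
holds $P_T$.

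\emph{The job of a block $I$.}
\begin{enumerate}
\item Advance $\mathcal F$ to $P_{s_I}$ by $w$ updates, and insert $X_I$ into
$\mathcal A$.
\item If $X_I\ne\varnothing$, walk from any point of $X_I$ as follows. On
visiting $p$, delete it from $\mathcal F$, and from $\mathcal A$ if it is
there. Then query $p$ in $\mathcal F$ if $p\in X_I$, and in $\mathcal A$
otherwise. If that instance is empty, stop. Otherwise record a \emph{link}
from its \emph{tail} $p$ to the answer $p'$, and visit $p'$.
\item Reinsert the visited points into $\mathcal F$.
\item Keep the $6w$ longest links, or all of them if there are fewer. Let
$R_I$ be the set of their tails. The structure $\mathcal D_I$ stores the kept
links, indexed by endpoint. Deleting a point removes its links.
\end{enumerate}
The walk is a simple path. It stops only when $\mathcal A$ is empty, so it
visits all of $X_I$. Each visited point outside $X_I$ follows a point of
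$X_I$, so the path has at most $2|X_I|=O(w)$ points. The job thus makes
$O(w)$ operations and takes time $O(wU)$, whether or not the answers are
correct. A level starts at most $t/w$ jobs in $t$ updates, so each instance
receives $O(t)$ operations.

\emph{The answer.} At a time $T$ with $|P_T|\ge2$, take one surviving link
from each serving structure that has one. For each of the at most $8$ points
$x\in X_T^*$, also take the pair formed by $x$ and the answer to the query
$x$ in $P_T\setminus\{x\}$, obtained by deleting $x$, querying, and
reinserting $x$. Store the longest of these candidates. Each of them consists
of two distinct current points. The resource bounds follow from
Lemma~\ref{lem:schedule}(ii).

\emph{Correctness.} Let $x$ and $y$ be distinct points of $P_T$ at distance
$D=\diam(P_T)$, and apply Lemma~\ref{lem:schedule}(iii) to $Z=\{x,y\}$. If
$Z$ meets $X_T^*$, the corresponding candidate has length at least $D/c$.
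Otherwise there is a serving block $I$ such that $x,y\in P_{s_I}\setminus
R_I$ and one of them lies in $X_I$. The walk of $I$ visits at least one of
the two; say it reaches $x$ first. At that moment $y$ is in the instance
being queried: it is still in $\mathcal F$, and if $x\notin X_I$, then
$y\in X_I$ is still in $\mathcal A$. So the link with tail $x$ has length at
least $D/c$.

Since $x\notin R_I$, this link was not kept. Hence $6w$ links were kept, each
of length at least $D/c$. Fewer than $3w$ deletions have occurred since
$s_I$, and each removes at most two links of a path. Some kept link therefore
survives, and $\mathcal D_I$ supplies a candidate of length at least $D/c$.
\end{proof}

\subsection{The final bounds}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In Theorem~\ref{thm:reduction}, use $2h+3$ independent instances of
Theorem~\ref{thm:fn}, each with horizon $O(t)$ and error probability
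$\delta/(2h+3)$. Every operation sent to an instance is determined before the
instance draws any bits for it. From its point of view, the adversary, the
reduction, and the other instances together act as one adaptive adversary. By
a union bound, all answers are correct with probability at least $1-\delta$.
The update time is $n^\rho\PP$ and the space is $n^{1+\rho}\PP$, where
$\rho=2/c^2-1$.
\end{proof}

\section*{AI Use Statement}
The proofs and the text of this paper were produced by an AI system, Claude.
They have not been formally verified.

\end{document}
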